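\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{corollary}[notation]{Corollary}
\newtheorem{example}[notation]{Example}
\newtheorem{remark}[notation]{Remark}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title{Maximum height in divisors of $x^n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divisors of $x^n-1$ in $\mathbb Z[x]$ are products of cyclotomic polynomials. Their maximum height $B(n)$ is known exactly for only a few shapes of $n$. In 2010, Ryan, Ward and Ward made several conjectures about $n$ with two prime factors. In 2015, Wang treated $n=pq^b$ for primes $p<q$ and $b\le5$. We give a closed formula for $B(pq^b)$ for all primes $p<q$ and all $b$. It proves the conjecture that $B(pq^b)$ depends on $q$ only through $\pm q$ modulo $p$. We also disprove the conjectured formula for $B(p^2q^2)$, which can be too small by a factor of order $p$.
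\end{abstract}

\section{Introduction}

The height $H(f)$ of a polynomial $f$ is the largest absolute value of its coefficients. Up to sign, a divisor of $x^n-1$ in $\mathbb Z[x]$ is a product of distinct cyclotomic polynomials $\Phi_d$ with $d\mid n$. The height of a single factor has a long history, surveyed in \cite{San}. For products, Pomerance and Ryan \cite{PR} introduced
\[
B(n)=\max\{H(f)\;:\;f\in\mathbb Z[x],\ f\mid x^n-1\}.
\]

One line of work concerns the size of $B(n)$: its maximal order \cite{PR}, upper bounds in terms of the prime factors \cite{Ka09,Bz}, and bounds for almost all $n$ \cite{Th}.

Another line concerns its exact value. In 2007, Pomerance and Ryan \cite{PR} showed that $B(q^b)=1$ and $B(pq)=\min\{p,q\}$ for distinct primes $p,q$. In 2009, Kaplan \cite{Ka09} showed that $B(pq^2)=\min\{p,q^2\}$. In 2010, Ryan, Ward and Ward \cite{RWW} computed many further values and made several conjectures. In 2015, Wang \cite{Wa} proved some of them and studied $B(pq^b)$ in detail for $b\le5$. The next two shapes, $pq^b$ and $p^2q^2$, are the subject of the following conjectures (see \cite{RWW,Wa}).
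\begin{enumerate}
\item[(A)] If $p<q<r$ are primes and $q\equiv\pm r\pmod p$, then $B(pq^b)=B(pr^b)$ for every $b$.
\item[(B)] If $p<q$ are primes, then $B(p^2q^2)$ equals
\[
B^*(p,q)=\max\bigl\{H(\Phi_p\Phi_q\Phi_{p^2q}\Phi_{pq^2}),\ H(\Phi_p\Phi_q\Phi_{p^2}\Phi_{q^2})\bigr\}.
\]
\end{enumerate}
Wang proved (A) for $b\le5$.

In this paper we settle both conjectures. The following values of $B(5q^b)$, for primes $q>5$, show what happens in the first.
\begin{center}
\begin{tabular}{c|rrrrrrrr}
$b$&1&2&3&4&5&6&7&8\\\hline
$q\equiv\pm1\pmod5$&5&5&20&20&80&80&320&320\\
$q\equiv\pm2\pmod5$&5&5&15&20&45&60&135&180
\end{tabular}
\end{center}
From $b=3$ on, raising $b$ by two multiplies the value by a fixed factor. This factor comes from the inverse of $q$ modulo $p$. In the second row the even columns carry a correction, which comes from the inverse of $q^2$. In general, for $j\ge1$ put
\[
M_j=\max\{\sigma_j,\ p-\sigma_j\}\qquad\text{where}\quad \sigma_jq^j\equiv1\pmod p,\quad 0<\sigma_j<p.
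\]

\begin{theorem}[Main]\label{main}
If $p<q$ are primes and $b\ge1$, then
\[
B(pq^b)=\begin{cases}
p\,M_1^{(b-1)/2}&\text{if $b$ is odd,}\\
p&\text{if $b=2$,}\\
p\,M_1^{(b-4)/2}\max\{M_1,M_2\}&\text{if $b\ge4$ is even.}
\end{cases}
\]
In particular, conjecture \textup{(A)} is true.
\end{theorem}

The formula also displays the other properties considered in \cite{RWW,Wa}: $p$ divides $B(pq^b)$, we have $B(2q^b)=2$, and $B(pq^b)>p$ for odd $p$ and $b\ge3$. We do not determine $B(pq^b)$ for $p>q$.

\begin{theorem}[Squares]\label{square}
For all primes $p<q$ we have $B(p^2q^2)\le p^3$. For every sufficiently large prime $p$ there are infinitely many primes $q$ such that
\[
B(p^2q^2)\ge\frac{p^3}{44}\qquad\text{and}\qquad B^*(p,q)=O(p^2),
\]
with an absolute implied constant. In particular, conjecture \textup{(B)} is false.
\end{theorem}

The difficulty in Theorem~\ref{main} is that there are $4^{b+1}$ divisors to compare. We build each of them in $b$ steps, one for each power of $q$, and divide the result of each step into blocks. Division into blocks is a known tool for a single cyclotomic polynomial. The periodicity theorems of Kaplan \cite{Ka10} and Elder \cite{El} rest on decompositions of this kind, and Al-Kateeb, Ambrosino, Hong and Lee \cite{AAHL} wrote the blocks of $\Phi_{mq}$ explicitly as multiples of $(x^m-1)/\Phi_m$.

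For $m=p$ this cofactor is just $x-1$. This leads to the \emph{key} fact: \emph{three of the four possible steps only copy coefficients, and any number of consecutive steps of the fourth kind only forms signed sums of fewer than $p$ consecutive coefficients.} Thus the height can grow only once in each run of such steps, and it remains to find the best arrangement of runs.

Section~\ref{sec:blocks} introduces the steps and describes their blocks (Theorem~\ref{explicit}). Along the way we show that $B(mq^b)$ is eventually periodic in $q$ for every $m$ (Corollary~\ref{periodic}). Section~\ref{sec:heights} determines the effect of each step on the height and proves Theorem~\ref{main}. Section~\ref{sec:squares} proves Theorem~\ref{square}.

\section{Blocks}\label{sec:blocks}

In this section we write every divisor of $x^{mq^b}-1$ in terms of a few linear operators. Then we express the coefficients of the output of each operator in terms of its input. Here $q$ is a prime that does not divide $m$.

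\begin{notation}[Steps]\label{steps}
For a power series $c$, let $c_t$ be the coefficient of $x^t$, with $c_t=0$ for $t<0$. For a polynomial $f$, let $L(f)=\sum_t|f_t|$, so that $H(fc)\le L(f)H(c)$. Let $\rem(t,m)$ be the least non-negative residue of $t$ modulo $m$.

Let $\mathcal D_m$ be the set of divisors of $1-x^m$ in $\mathbb Z[x]$ with constant term $1$. For $G\in\mathcal D_m$ put
\[
T_G\,c=\frac{G(x^q)}{G(x)}\;c(x^q).
\]
\end{notation}

\begin{lemma}[Divisors]\label{divisors}
We have
\begin{enumerate}
\item $\mathcal D_{mq^b}=\{G_0\,T_{G_1}\cdots T_{G_b}1\;:\;G_0,\dots,G_b\in\mathcal D_m\}$.
\item $T_G^{\,j}c=\dfrac{G(x^Q)}{G(x)}\,c(x^Q)$, where $Q=q^j$.
\item If $G=G'G''$ with $G,G',G''\in\mathcal D_m$, then $G'\,T_Gc=T_{G''}(G'c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible factors of $x^{mq^b}-1$ are the $\Phi_{dq^i}$ with $d\mid m$ and $0\le i\le b$. For $i\ge1$ we have $\Phi_{dq^i}(x)=\Phi_d(x^{q^i})/\Phi_d(x^{q^{i-1}})$. Collecting the factors with the same $i$, we see that the elements of $\mathcal D_{mq^b}$ are the products
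\[
G_0(x)\prod_{i=1}^b\frac{G_i(x^{q^i})}{G_i(x^{q^{i-1}})}=G_0\,T_{G_1}\cdots T_{G_b}1.
\]
This is the first claim. The second is a telescoping product, and the third follows from the definition.
\end{proof}

\noindent We call the coefficients with indices $qi,\dots,qi+q-1$ the $i$-th \emph{block}. The next lemma shows that a block of $T_Gc$ is periodic and depends on only $m$ coefficients of $c$. For $G=\Phi_m$ and $c=1$ it is the block expression of \cite[Theorem 2]{AAHL}.

\begin{lemma}[General blocks]\label{general}
Let $G\in\mathcal D_m$, $G\ne1$. Put $K=(1-x^m)/G$ and $g(t)=K_{\rem(t,m)}$. Then for $i\in\mathbb Z$ and $0\le s<q$,
\[
(T_Gc)_{qi+s}=\sum_{e=0}^{m-1}\lambda_e(s)\,c_{i-e}
\qquad\text{where}\qquad
\lambda_e(s)=\sum_{h=0}^{e}G_h\;g\bigl(s+q(e-h)\bigr)
\]
and $G_h$ is the coefficient of $x^h$ in $G$.
\end{lemma}

\begin{proof}
Since $\deg K<m$, we have $1/G=\sum_{t\ge0}g(t)x^t$. Hence
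\[
(T_Gc)_{qi+s}=\sum_{l+h\le i}c_l\,G_h\,g\bigl(s+q(i-l-h)\bigr)=\sum_{e\ge0}\lambda_e(s)\,c_{i-e}.
\]
If $e\ge m$, then $e\ge\deg G$, and $\lambda_e(s)$ is a coefficient of the remainder of $G(x^q)K(x)$ modulo $x^m-1$. This remainder is zero, because $G(x)$ divides $G(x^q)$.
\end{proof}

\noindent As a first consequence, Kaplan's periodicity \cite{Ka10} has an analogue for all divisors.

\begin{corollary}[Periodicity]\label{periodic}
If $q,r>2m$ are primes and $q\equiv r\pmod m$, then $B(mq^b)=B(mr^b)$ for every $b$.
\end{corollary}

\begin{proof}
Let $V(c)$ be the set of windows $(c_{t-m},\dots,c_t)$, $t\in\mathbb Z$. We claim that $V(T_Gc)$ is determined by $V(c)$, $G$ and $\rem(q,m)$.
\begin{enumerate}
\item Let $G=1$. Then $V(T_Gc)$ consists of all vectors in which one entry is a coefficient of $c$ and the others are zero.
\item Let $G\ne1$. The window of $T_Gc$ that ends at $qi+s$, where $0\le s<q$, lies in the blocks $i-1$ and $i$. By Lemma~\ref{general} it is the image of $(c_{i-m},\dots,c_i)$ under a linear map that depends only on $G$, $\rem(q,m)$ and $s$. For $s\ge m$ the window lies in block $i$, and the map depends on $s$ only modulo $m$. So all these maps occur already for $0\le s<2m$.
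\end{enumerate}
By induction, $V(T_{G_1}\cdots T_{G_b}1)$ is the same for $q$ and for $r$. Since $\deg G_0\le m$, this set determines the set of coefficients of $G_0T_{G_1}\cdots T_{G_b}1$. Now apply Lemma~\ref{divisors}-1.
\end{proof}

\noindent For exact values we need more. If $G=1-x^d$ or $G=(1-x^d)/(1-x)$, then the blocks can be described by a single index.

\begin{notation}[Source index]\label{index}
Let $d\ge1$ be prime to $q$, and let $Q=q^j$ with $j\ge1$. For $t\in\mathbb Z$, let $J(t)=J_{d,Q}(t)$ be the largest integer $i\le t/Q$ such that $iQ\equiv t\pmod d$.
\end{notation}

\begin{lemma}[Relation between indices]\label{relation}
We have
\begin{enumerate}
\item If $|t-t'|\le d$, then $|J(t)-J(t')|\le d$. If $|t-t'|<d$, then $|J(t)-J(t')|<d$.
\item If $d\ge2$, then $J(t)-J(t-1)\in\{\sigma,\sigma-d\}$, where $\sigma Q\equiv1\pmod d$ and $0<\sigma<d$.
\end{enumerate}
\end{lemma}

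\begin{proof}
The number $t-QJ(t)$ is a non-negative multiple of $d$. It is less than $dQ$ by maximality, so it is at most $dQ-d$. Therefore
\[
Q\,|J(t)-J(t')|\le dQ-d+|t-t'|,
\]
which gives the first claim. The second follows, since $J(t)-J(t-1)\equiv\sigma\pmod d$.
\end{proof}

\begin{theorem}[Explicit blocks]\label{explicit}
Let $c$ be a power series, $C=c/(1-x)$ and $J=J_{d,q^j}$.
\begin{enumerate}
\item If $G=1-x^d$, then $(T_G^{\,j}c)_t=c_{J(t)}$.
\item If $G=(1-x^d)/(1-x)$, then $(T_G^{\,j}c)_t=C_{J(t)}-C_{J(t-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q=q^j$.
\begin{enumerate}
\item By Lemma~\ref{divisors}-2, we have $T_G^{\,j}c=\sum_{l=0}^{Q-1}x^{dl}\,c(x^Q)$. So $c_i$ contributes to the coefficient of $x^t$ exactly when $iQ\equiv t\pmod d$ and $t/Q-d<i\le t/Q$. The only such $i$ is $J(t)$.
\item Note
\begin{align*}
T_G^{\,j}c&=\frac{1-x^{dQ}}{1-x^Q}\cdot\frac{1-x}{1-x^d}\;c(x^Q)&&\text{from Lemma~\ref{divisors}-2}\\
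&=(1-x)\,\frac{1-x^{dQ}}{1-x^d}\;C(x^Q)&&\text{from the definition of }C\\
&=(1-x)\,T_{1-x^d}^{\,j}\,C&&\text{from Lemma~\ref{divisors}-2.}
\end{align*}
Now apply the first claim to $C$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{binary}
For $c=1$ we have $C_i\in\{0,1\}$, so $H(T_G^{\,j}1)=1$ in both cases. In particular we recover the classical description of $\Phi_{pq}=T_{\Phi_p}1$ (see \cite{LL}): if $\bar qq\equiv1\pmod p$, then
\[
\Phi_{pq}=(1-x)S,\qquad\text{where}\quad S_t=\begin{cases}1&\text{if }\rem(t\bar q,p)\le t/q,\\0&\text{otherwise.}\end{cases}
\]
\end{remark}

\begin{example}
Let $d=5$, $Q=q=7$ and $c=\Phi_7$. Then $T_{\Phi_5}c=\Phi_{35}\Phi_{49}$, and $C_i=i+1$ for $0\le i\le6$. The block with index $4$ begins as follows.
\begin{center}
\begin{tabular}{c|rrrrrr}
$t$&$28$&$29$&$30$&$31$&$32$&$33$\\\hline
$J(t)$&$4$&$2$&$0$&$3$&$1$&$4$\\
$(\Phi_{35}\Phi_{49})_t$&$3$&$-2$&$-2$&$3$&$-2$&$3$
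\end{tabular}
\end{center}
\end{example}

\section{Heights}\label{sec:heights}

In this section we prove Theorem~\ref{main}. We fix primes $p<q$ and take $m=p$, so that
\[
\mathcal D_p=\{1,\ 1-x,\ 1-x^p,\ \Phi_p\}.
\]
Throughout the section, $c$ is a non-zero polynomial and $C=c/(1-x)$. Since $C_i=c_0+\dots+c_i$, we have
\begin{equation}\label{lip}
|C_i-C_{i'}|\le|i-i'|\,H(c).
\end{equation}

\begin{notation}[Kinds of steps]\label{kinds}
Put $P=T_{\Phi_p}$ and $E=T_{1-x}$. We call $T_1$, $E$ and $T_{1-x^p}$ the \emph{copying} steps. For $N\ge0$ put
\[
W(N)=\max\Bigl\{M_{j_1}\cdots M_{j_k}\;:\;k\ge0,\ \ j_1,\dots,j_k\ge1,\ \ \sum_{i=1}^k(j_i+1)\le N\Bigr\},
\]
where the empty product is $1$.
\end{notation}

\noindent We will show that $B(pq^b)=p\,W(b-1)$ and then evaluate $W$. For the upper bound we treat, in turn, a copying step, a run of steps $P$, and a run followed by the final multiplication.

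\begin{lemma}\label{copy}
If $R$ is a copying step, then $H(Rc)\le H(c)$.
\end{lemma}

\begin{proof}
We have $T_1c=c(x^q)$. The other two steps are covered by Theorem~\ref{explicit}-1.
\end{proof}

\begin{lemma}\label{run}
If $j\ge1$, then $H(P^jc)\le M_jH(c)$.
\end{lemma}

\begin{proof}
With $J=J_{p,q^j}$, note
\begin{align*}
|(P^jc)_t|&=|C_{J(t)}-C_{J(t-1)}|&&\text{from Theorem~\ref{explicit}-2}\\
&\le|J(t)-J(t-1)|\,H(c)&&\text{from \eqref{lip}}\\
&\le M_jH(c)&&\text{from Lemma~\ref{relation}-2.}\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{last}
If $j\ge0$ and $G\in\mathcal D_p$, then $H(G\,P^jc)\le p\,H(c)$.
\end{lemma}

\begin{proof}
For $j=0$ this holds because $L(G)\le p$. Let $j\ge1$, $Q=q^j$ and $J=J_{p,Q}$.
\begin{enumerate}
\item $G=1$. Use Lemma~\ref{run} and $M_j<p$.
\item $G=\Phi_p$. By Lemma~\ref{divisors}-2, we have $GP^jc=(\Phi_pc)(x^Q)$. Its height is at most $pH(c)$.
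\item $G=1-x^p$. Now $GP^jc=(1-x)\,(\Phi_pc)(x^Q)$. Since $Q\ge2$, the height is the same as in the previous case.
\item $G=1-x$. Put $u=J(t)-J(t-1)$ and $v=J(t-1)-J(t-2)$. By Theorem~\ref{explicit}-2 and \eqref{lip},
\[
|(GP^jc)_t|\le(|u|+|v|)\,H(c).
\]
If $u\ne v$, then $|u|+|v|=p$ by Lemma~\ref{relation}-2. If $u=v$, then $|u|+|v|=|J(t)-J(t-2)|\le p$ by Lemma~\ref{relation}-1.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Upper bound]\label{upper}
$B(pq^b)\le p\,W(b-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{divisors}-1, every element of $\mathcal D_{pq^b}$ has the form
\[
f=G\,P^{j_0}R_1P^{j_1}R_2\cdots R_kP^{j_k}1,\qquad k+j_0+\dots+j_k=b,
\]
where $G\in\mathcal D_p$, the $R_i$ are copying steps and $j_i\ge0$. If $k=0$, then $H(f)\le p$ by Lemma~\ref{last}.

Let $k\ge1$. We have $H(P^{j_k}1)=1$ by Remark~\ref{binary}. Applying Lemmas~\ref{copy} and \ref{run} from right to left, and Lemma~\ref{last} to $GP^{j_0}$, we get
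\[
H(f)\le p\prod_{\substack{1\le i\le k-1\\ j_i\ge1}}M_{j_i}.
\]
Since $\sum_{i=1}^{k-1}(j_i+1)\le b-1$, the product is at most $W(b-1)$.
\end{proof}

\noindent Next we show that the bounds are attained. One step $E$ before each run is enough, and this is where we use $p<q$.

\begin{lemma}\label{sharp}
We have $H(\Phi_p\,Ec)\ge p\,H(c)$, and $H(P^jEc)\ge M_jH(c)$ for $j\ge1$.
\end{lemma}

\begin{proof}
Choose $i$ with $|c_i|=H(c)$. By Theorem~\ref{explicit}-1 with $d=1$, all $q$ coefficients in block $i$ of $Ec$ equal $c_i$. Since $p<q$, the number $pc_i$ is a coefficient of $\Phi_pEc$. This is the first claim.

Put $Q=q^j$, $J=J_{p,Q}$ and $s=qi+p-1$. For $Qs\le t\le Qs+p$ we have $\lfloor t/Q\rfloor=s$, and hence $qi\le J(t)\le s$. Thus Theorem~\ref{explicit}-2 gives
\[
(P^jEc)_t=\bigl(J(t)-J(t-1)\bigr)\,c_i\qquad\text{for } Qs<t\le Qs+p.
\]
These $p$ differences $J(t)-J(t-1)$ add up to zero, because $J(Qs+p)=J(Qs)=s$. By Lemma~\ref{relation}-2, both $\sigma_j$ and $\sigma_j-p$ occur among them. One of the two has absolute value $M_j$.
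\end{proof}

\begin{lemma}[Lower bound]\label{lower}
$B(pq^b)\ge p\,W(b-1)$.
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_k$ attain $W(b-1)$, and put
\[
f=\Phi_p\,E\,(P^{j_1}E)\cdots(P^{j_k}E)\,1.
\]
The number of steps is $1+\sum(j_i+1)\le b$, so $f$ divides $x^{pq^b}-1$ by Lemma~\ref{divisors}-1. By Lemma~\ref{sharp}, we have $H(f)\ge pM_{j_1}\cdots M_{j_k}$.
\end{proof}

\begin{lemma}[Best runs]\label{best}
We have $W(1)=1$ and
\[
W(2s)=M_1^s\quad(s\ge0),\qquad W(2s+1)=M_1^{s-1}\max\{M_1,M_2\}\quad(s\ge1).
\]
\end{lemma}

\begin{proof}
For $p=2$ all $M_j$ equal $1$, and there is nothing to prove. Let $p$ be odd. Then $(p+1)/2\le M_j\le p-1$. Since $(p+1)^2-8(p-1)=(p-3)^2\ge0$, we have $M_1^2\ge2(p-1)$. Consequently
\[
M_j<M_1^2\qquad\text{and}\qquad M_2^2<(p+1)(p-1)\le M_1^3.
\]
So the product in Notation~\ref{kinds} increases if we replace an entry $j_i\ge3$ by two entries $1$, or two entries $2$ by three entries $1$. Neither change increases $\sum(j_i+1)$. Hence an optimal sequence consists of entries $1$ and at most one entry $2$. The candidates for $W(N)$ are therefore
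\[
M_1^{\lfloor N/2\rfloor}\qquad\text{and, if }N\ge3,\qquad M_2\,M_1^{\lfloor(N-3)/2\rfloor}.
\]
For even $N$ the first is larger, since $M_2<M_1^2$. For odd $N$ their maximum is the stated value.
\end{proof}

\noindent It remains to put the last lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{upper} and \ref{lower} give $B(pq^b)=p\,W(b-1)$, and Lemma~\ref{best} gives the formula. If $q$ is replaced by a prime $r\equiv\pm q\pmod p$, then $\sigma_j$ becomes $\sigma_j$ or $p-\sigma_j$. So $M_j$ does not change, and (A) follows.
\end{proof}

\section{Squares}\label{sec:squares}

In this section we prove Theorem~\ref{square}. We begin with the upper bound. Then we choose a residue class of $q$ in which one divisor has height of order $p^3$, while the two divisors in (B) stay of order at most $p^2$.

\begin{lemma}\label{cube}
If $p<q$ are primes, then $B(p^2q^2)\le p^3$.
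\end{lemma}

\begin{proof}
We proceed in three claims.
\begin{enumerate}
\item $H(T_G1)=1$ for all $G\in\mathcal D_{p^2}$.

This is clear for $G=1$. Remark~\ref{binary} covers $1-x$, $1-x^p$, $1-x^{p^2}$, $\Phi_p$ and $\Phi_p\Phi_{p^2}$. For the remaining two choices, $\Phi_{p^2}$ and $(1-x)\Phi_{p^2}$, the polynomial $T_G1$ is $\Phi_{pq}(x^p)$ or $\Phi_q(x)\Phi_{pq}(x^p)$. Each of its coefficients is a sum of consecutive coefficients of $\Phi_{pq}=(1-x)S$, and so a difference of two numbers in $\{0,1\}$.

\item $H(T_Gc)\le p^2H(c)$ for all $G\in\mathcal D_{p^2}$.

We have $T_Gc=(T_G1)\,c(x^q)$ and $\deg T_G1<p^2q$. So $T_G1$ has at most $p^2$ exponents in each class modulo $q$. Now use the first claim.

\item $H(f)\le p^3$ for $f=G_0T_{G_1}c$, where $c=T_{G_2}1$ and $G_0,G_1,G_2\in\mathcal D_{p^2}$.

We have $H(c)=1$. Recall that for $G\in\mathcal D_p$ we have $L(G)\le p$, and that $T_G$ multiplies heights by at most $p$ (Lemmas~\ref{copy} and \ref{run}).
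\begin{enumerate}
\item If $\Phi_{p^2}\nmid G_0$, then $H(f)\le p\cdot p^2$ by the second claim.
\item If $\Phi_{p^2}\nmid G_1$, then $H(f)\le L(G_0)\cdot p\le p^3$.
\item Otherwise $G_i=\Phi_{p^2}G_i'$ with $G_i'\in\mathcal D_p$ for $i=0,1$. By Lemma~\ref{divisors}-3, we have $f=G_0'\,T_{G_1'}(\Phi_{p^2}c)$. Hence $H(f)\le p\cdot p\cdot p$.\qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\begin{notation}[Choice of $q$]\label{choice}
Let $p\ge5$ be a prime. Choose $\varepsilon=\pm1$ so that $\xi=(1+\varepsilon p)/3$ is an integer. Let $q>p^2$ be a prime with
\[
2q\equiv6-3\varepsilon p\pmod{p^2},
\]
and let $\bar q$ be an inverse of $q$ modulo $p^2$. Put
\[
F=\Phi_p\Phi_q\Phi_{p^2q}\Phi_{pq^2}.
\]
\end{notation}

\noindent We have $q\equiv3\pmod p$, so Dirichlet's theorem provides infinitely many such $q$. Moreover $q^2\equiv9(1-\varepsilon p)\pmod{p^2}$, and direct multiplication gives
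\begin{equation}\label{cong}
\xi q^2\equiv3,\qquad 2\xi q\equiv2+\varepsilon p,\qquad 6\bar q\equiv2+\varepsilon p\pmod{p^2}.
\end{equation}
All estimates below are uniform in $q$, and all implied constants are absolute.

\begin{lemma}\label{large}
$H(F\,\Phi_{p^2q^2})\ge\bigl(\frac{9}{4\pi^4}+o(1)\bigr)p^3$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Put $f=F\Phi_{p^2q^2}$. Writing each cyclotomic factor as a quotient of binomials, we get
\[
f=\frac{1-x^{p^2q^2}}{1-x^{p^2}}\cdot\frac{(1-x^p)^2\,(1-x^q)^2}{(1-x)^2\,(1-x^{q^2})\,(1-x^{pq})}.
\]
We evaluate at $\zeta=\exp(2\pi i\xi/p^2)$. The first factor is a polynomial whose value there is $q^2$. Since $2+\varepsilon p$ is odd, \eqref{cong} gives $\xi q\equiv(p^2+2+\varepsilon p)/2\pmod{p^2}$. It also gives $\xi q\equiv1\pmod p$. Hence
\[
|1-\zeta^p|\to\sqrt3,\quad |1-\zeta^q|\to2,\quad |1-\zeta|\sim\frac{2\pi}{3p},\quad |1-\zeta^{q^2}|\sim\frac{6\pi}{p^2},\quad |1-\zeta^{pq}|\sim\frac{2\pi}{p}.
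\]
Thus $|f(\zeta)|\sim\frac{9}{4\pi^4}\,p^5q^2$. On the other hand $\deg f<p^2q^2$, so $|f(\zeta)|\le p^2q^2H(f)$.
\end{proof}

\begin{lemma}\label{small}
$H(F)=O(p^2)$.
\end{lemma}

\begin{proof}
We reduce the coefficients of $F$ to the correlation of two sequences, one nearly $6$-periodic and the other nearly $9$-periodic, and show that this correlation is bounded.
\begin{enumerate}
\item \emph{Reduction to sums of length $p$.}

Let $D$ be the power series $\Phi_{pq}/\Phi_p$, and let $J=J_{p^2,q}$. Since $\Phi_{pq^2}(x)=\Phi_{pq}(x^q)$, we have
\[
F=\Phi_p\cdot\frac{1-x^q}{1-x}\cdot\frac{(1-x^{p^2q})(1-x^p)}{(1-x^{p^2})(1-x^{pq})}\cdot\Phi_{pq}(x^q)=\Phi_p^2\;T_{1-x^{p^2}}D.
\]
By Theorem~\ref{explicit}-1, every coefficient of $F/\Phi_p$ has the form
\[
\Sigma=\sum_{u\in U}D_{J(u)},
\]
where $U$ is a set of $p$ consecutive integers. As $L(\Phi_p)=p$, it suffices to show that $\Sigma=O(p)$.

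\item \emph{Removing the partial sums.}

Let $j_0=\min_{u\in U}J(u)$, and for every integer $u$ put
\[
\omega(u)=\rem(u\bar q-j_0,\ p^2)/p^2\in[0,1).
\]
By Lemma~\ref{relation}-1, we have $J(u)=j_0+p^2\omega(u)$ for $u\in U$. Write $J(u)=j(u)+p\,w(u)$ with $w(u)=\lfloor p\,\omega(u)\rfloor$. As $u$ runs through $U$, the numbers $j(u)\equiv u\bar q\pmod p$ run through $j_0,\dots,j_0+p-1$. So $\sum_{u\in U}D_{j(u)}$ is a coefficient of $\Phi_pD=\Phi_{pq}$, and is $O(1)$.

Put $e=(1-x^p)D=(1-x)^2S$, with $S$ as in Remark~\ref{binary}. Then
\[
\Sigma=\sum_{u\in U}\ \sum_{l=1}^{w(u)}e_{j(u)+lp}+O(1).
\]

\item \emph{Passing to a single block.}

Only the $S_t$ with $j_0-2\le t<j_0+p^2$ are involved. Since $q>p^2$, these lie in two consecutive blocks, say $i$ and $i+1$. Put
\[
\chi(u)=\begin{cases}1&\text{if }\rem(u\bar q^{\,2},p)\le i,\\0&\text{otherwise.}\end{cases}
\]
By Remark~\ref{binary}, in this range we have $S_t=\chi(qt)$ unless $\rem(t\bar q,p)=i+1$. The exception is at most one class modulo $p$. Since $q\equiv3\pmod p$, it follows that for all but at most three $u\in U$,
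\[
e_{j(u)+lp}=\eta(u)\quad(1\le l\le w(u)),\qquad\text{where}\quad \eta(u)=\chi(u)-2\chi(u-3)+\chi(u-6).
\]
Both $e$ and $\eta$ are bounded by $2$, and $w(u)<p$. Therefore
\[
\Sigma=\sum_{u\in U}w(u)\eta(u)+O(p)=p\sum_{u\in U}\omega(u)\eta(u)+O(p).
\]

\item \emph{The sequence $\omega$ is nearly $6$-periodic.}

By \eqref{cong}, we have $\omega(u+6)-\omega(u)\equiv(2+\varepsilon p)/p^2\pmod1$. Each class modulo $6$ contains at most $p/6+1$ elements of $U$, and $(p/6+1)(p+2)/p^2<1$. So along each class the values of $\omega$ wrap around modulo $1$ at most once. Hence
\[
\sum_{u\in U}|\omega(u+6)-\omega(u)|\le12.
\]

\item \emph{The correlation is bounded.}

Let $Z$ be the shift $(Z\chi)(u)=\chi(u-3)$, so that $\eta=(1-Z)^2\chi$. The identity
\[
2(1-Z)^2=(1-Z^2)(1-Z)(1-Z+Z^2)+(1-Z)^2(1-Z^3)
\]
gives $2\eta(u)=\phi(u)-\phi(u-6)+\psi(u)$, where
\[
\phi=(1-Z)(1-Z+Z^2)\chi\qquad\text{and}\qquad\psi=(1-Z)^2(1-Z^3)\chi
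\]
are bounded. Since $9\bar q^{\,2}\equiv1\pmod p$, we have $\chi(u)=\chi(u-9)$ outside at most two classes modulo $p$. So $\psi$ is non-zero at no more than six points of $U$. Now
\begin{align*}
2\sum_{u\in U}\omega(u)\eta(u)&=\sum_{u\in U}\omega(u)\bigl(\phi(u)-\phi(u-6)\bigr)+O(1)&&\text{from the support of }\psi\\
&=\sum_{u\in U}\bigl(\omega(u)-\omega(u+6)\bigr)\phi(u)+O(1)&&\text{by summation by parts}\\
&=O(1)&&\text{from step 4.}
\end{align*}
By step 3, we conclude that $\Sigma=O(p)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
The upper bound is Lemma~\ref{cube}. Let $p$ and $q$ be as in Notation~\ref{choice}. The polynomial $F\Phi_{p^2q^2}$ divides $x^{p^2q^2}-1$, and $9/(4\pi^4)>1/44$. So Lemma~\ref{large} gives $B(p^2q^2)\ge p^3/44$ for all sufficiently large $p$.

On the other hand,
\[
\Phi_p\Phi_q\Phi_{p^2}\Phi_{q^2}=(1+x+\dots+x^{p^2-1})(1+x+\dots+x^{q^2-1})
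\]
has height $p^2$. Together with Lemma~\ref{small}, this gives $B^*(p,q)=O(p^2)$.
\end{proof}

\end{document}
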